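\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,hyperref}

\newcommand{\dL}{\textsf{dL}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pic}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\folr}{\textsf{FOL}_{\R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bx}[1]{[\alpha\,\&\,#1]\,}
\newcommand{\rl}[1]{\textup{\textsf{#1}}}

\begin{document}

\title{Completeness for Taylor Models by Picard Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper gives an elementary proof of a theorem of Qian and Platzer: every Picard-valid Taylor model trace of a polynomial ordinary differential equation (ODE) can be proved correct in \emph{differential dynamic logic} (\dL). The earlier proof takes the extrema of the vector field over the Taylor model, identifies their integrals with the bounds of the Picard image, and approximates them by polynomials. All three steps can be dropped. The Picard iterates of the center of a Taylor model are already polynomials, Picard-validity keeps them inside the model, and each step of the classical factorial error estimate is a differential invariant. Beyond the standard proof rules, the only analytic facts used are that polynomials are Lipschitz on bounded sets and that $c^k/k!\to0$. Every invariant is given by an explicit formula.
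\end{abstract}

\section{Introduction}

This paper studies why the enclosures that Taylor model integrators \cite{MB09,NJN07} compute for a polynomial ODE $x'=p(x)$ admit symbolic proofs. On each time step, such an integrator proposes a polynomial $r$ and a box $I$, and claims that the solutions remain in the tube $r+I$. It supports the claim by testing that the Picard operator
\[
(\Pic_a f)(s)=a+\int_0^s p(f(u))\,du
\]
sends continuous curves in the tube back into the tube, for every admissible initial value $a$. If the test passes with a positive margin, the model is called \emph{Picard-valid}. Qian and Platzer \cite[Theorem~8]{QP26} showed that the correctness of every Picard-valid trace of such models is derivable in differential dynamic logic (\dL) \cite{P12,P17}. This completeness theorem underlies their proof checkers.

The difficulty is that the hypothesis quantifies over continuous functions, whereas the terms of \dL are polynomials. The proof in \cite{QP26} bridges this gap by bounding the \emph{entire} Picard image with polynomials, almost without loss. This requires the extrema of $p$ over the tube, continuous curves that nearly attain them, and the Weierstrass approximation theorem.

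The proof given here follows a \emph{single orbit} of the Picard operator. Start from the center $\theta_0$ of the tube and set $\theta_{k+1}=\Pic_a\theta_k$. These curves are polynomials, and by hypothesis they stay a fixed distance away from the boundary of the tube. Along the ODE,
\[
(x-\theta_{k+1})'=p(x)-p(\theta_k),
\]
so one differential invariant turns an error bound for $\theta_k$ into one for $\theta_{k+1}$. After finitely many steps the error is below the margin. The contributions are:
\begin{enumerate}
\item A short and explicit proof of one-step completeness, which handles basic and preconditioned models together (Theorem~\ref{thm:step}). The full theorem of \cite{QP26} follows by concatenating steps as is done there (Theorem~\ref{thm:trace}).
\item Two further consequences of the same derivation: completeness up to arbitrarily small enlargement when there is no margin, and a short proof of the known completeness for open safety \cite{PQ25} (Corollary~\ref{cor:more}).
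\end{enumerate}

\section{Background: Differential Dynamic Logic}

\subsection{Syntax}
Terms are polynomials over $\Q$. Formulas extend first-order real arithmetic $\folr$ with modalities for ODEs. Fix $p\in\Q[x]^n$, where $x=(x_1,\dots,x_n)$, and write
\[
\bx{Q}F \quad\text{for}\quad [x'=p(x),\,t'=1\,\&\,Q]\,F .
\]
The formula $Q$ is the \emph{domain}. Variables other than $x,t$ are \emph{parameters}. A set is \emph{definable} if a formula of $\folr$ describes it. The norm $\norm{\cdot}$ is the maximum norm, so the formula $\norm{v}\le b$ is the conjunction of the $2n$ inequalities $b\pm v_j\ge0$.

\subsection{Semantics and Axiomatization}
The formula $\bx{Q}F$ says that $F$ holds at the end of every solution segment, possibly of duration zero, that starts in the current state and satisfies $Q$ throughout. Parameters stay constant. The Lie derivative of a term $g$ is $\dot g=\partial_t g+\sum_j p_j\,\partial_{x_j}g$.

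The calculus includes first-order reasoning and proves every valid sequent of $\folr$. Only the following ODE rules are needed in addition. They are general-purpose rules on which \cite{QP26} also relies.

\begin{theorem}[\cite{P12,P17,TP21,PQ25}]\label{thm:rules}
The rules below are derivable in \dL. Here $e$ and the $g_j$ are terms, $\tau_1<\tau_2$ are rational, and in \rl{V} all free variables of $F$ are parameters.
{\small
\begin{gather*}
\rl{V}\ \ \frac{}{F\vdash\bx{Q}F}
\qquad\qquad
\rl{dW}\ \ \frac{Q\vdash F}{\Gamma\vdash\bx{Q}F}
\\[1ex]
\rl{dI}\ \ \frac{\Gamma\vdash\bigwedge_j g_j\ge0\qquad Q\vdash\bigwedge_j\dot g_j\ge0}
{\Gamma\vdash\bx{Q}\bigwedge_j g_j\ge0}
\\[1ex]
\rl{dC}\ \ \frac{\Gamma\vdash\bx{Q}G\qquad\Gamma\vdash\bx{Q\land G}F}{\Gamma\vdash\bx{Q}F}
\\[1ex]
\rl{Enc}\ \ \frac{\Gamma\vdash e\ge0\qquad\Gamma\vdash\bx{Q\land e\ge0}e>0}{\Gamma\vdash\bx{Q}e>0}
\\[1ex]
\rl{StepExt}\ \
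\frac{\Gamma_1\vdash\bx{t\le\tau_1}F_1\qquad t=\tau_1,F_1\vdash\Gamma_2\qquad\Gamma_2\vdash\bx{t\le\tau_2}F_2}
{t\le\tau_1,\Gamma_1\vdash\bx{t\le\tau_2}\bigl((t\le\tau_1\to F_1)\land(t>\tau_1\to F_2)\bigr)}
\end{gather*}}
\end{theorem}

To \emph{cut in} a formula is to add it to the domain by \rl{dC}. By \rl{dC} followed by \rl{dW}, a derived postcondition may be \emph{weakened} to any arithmetic consequence of itself and the domain.

\section{Completeness for Continuous Reachability}

Section~\ref{sec:step} treats a single time step and contains the new argument. Section~\ref{sec:trace} joins the steps. The hypotheses are those of \cite{QP26}, restated so that both kinds of one-step model are instances of one condition.

\begin{definition}[Reachability Problems and Taylor Models]
A \emph{reachability problem} $(\X,p,T)$ consists of a compact definable set $\X\subset\R^n$, the vector field $p$, and a horizon $T\in\Q^+$. A \emph{Taylor model} $(r,I)$ consists of a vector $r$ of polynomials over $\Q$ and a nonempty compact box $I$ with rational endpoints. It is read as the set-valued map $y\mapsto r(y)+I$, and is applied to sets by taking unions.
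\end{definition}

\subsection{One-Step Enclosures}\label{sec:step}

A one-step model $\cU(z,s)$ depends on the elapsed time $s$ and on a parameter $z$ that selects a tube. A set $C$ records which initial values $a$ belong to which tube.

\begin{definition}[Picard Margin]\label{def:margin}
Let $\cU=(r,I)$ be a Taylor model, $C$ a bounded definable set of pairs $(z,a)$, and $h\in\Q^+$. Then $\cU$ has \emph{margin} $\eps\ge0$ on $(C,h)$ if, for all $(z,a)\in C$ and all continuous $f:[0,h]\to\R^n$,
\[
\forall s\ f(s)\in\cU(z,s)\quad\Longrightarrow\quad
\forall s\ (\Pic_af)(s)+[-\eps,\eps]^n\subseteq\cU(z,s),
\]
where $s$ ranges over $[0,h]$.
\end{definition}

\begin{definition}[Picard-Valid Models \cite{QP26}]\label{def:valid}
Let $(\X,p,T)$ be a reachability problem.
\begin{itemize}
\item A Taylor model is \emph{Picard-valid} if it has a margin $\eps\in\Q^+$ on $(C,T)$ for $C=\{(z,z)\mid z\in\X\}$.
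\item A \emph{preconditioned Taylor model} $\T=\cU\circ\cV$ is a pair of Taylor models, read as $\T(y,s)=\cU(\cV(y),s)$. It is \emph{Picard-valid with domain $B$} if $B$ is compact and definable, and there are a compact definable set $D$ and a Taylor model $\cA$ such that
\[
\X\subseteq\cA(\cV(B)),\qquad\cV(B)\subseteq D,
\]
and $\cU$ has a margin $\eps\in\Q^+$ on $(C,T)$ for $C=\{(z,a)\mid z\in D,\ a\in\cA(z)\}$.
\end{itemize}
\end{definition}

\begin{theorem}[One-Step Completeness]\label{thm:step}
If $\cU=(r,I)$ has margin $\eps\in\Q^+$ on $(C,h)$, then for every $\tau\in\Q$ the following sequent is derivable in \dL:
\[
(z,a)\in C,\ x=a,\ t=\tau\ \vdash\ \bx{t\le\tau+h}x\in\cU(z,t-\tau).
\]
\end{theorem}

\begin{proof}
Let $c$ be the midpoint of $I$ and $w$ its largest half-width. The union of the sets $\cU(z,s)$ over $(z,a)\in C$ and $s\in[0,h]$ is bounded, so $p$ has a Lipschitz constant $L\in\Q^+$ on it. Define polynomials over $\Q$ in $(z,a,s)$ by
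\[
\theta_0=r(z,s)+c,\qquad\theta_{k+1}=\Pic_a\theta_k,\qquad b_k(s)=w\,\frac{(Ls)^k}{k!}.
\]
For $(z,a)\in C$ and $s\in[0,h]$ we have $\theta_0\in\cU(z,s)$, so the margin gives, by induction,
\begin{equation}\label{eq:inside}
\theta_k+[-\eps,\eps]^n\subseteq\cU(z,s)\qquad\text{for all }k\ge1.
\end{equation}
Choose $m\ge1$ with $n\,b_m(h)^2<\eps^2$, and put $e=\eps^2-\sum_j(x-\theta_m)_j^2$.

Now read $s$ as the term $t-\tau$. Cut in $(z,a)\in C$ by \rl{V} and $s\ge0$ by \rl{dI}. On this domain, $e\ge0$ implies $x\in\cU(z,s)$ by \eqref{eq:inside}, so it suffices to derive the postcondition $e>0$. Initially $x=a=\theta_k$ for all $k\ge1$, hence $e=\eps^2$. Rule \rl{Enc} therefore adds $e\ge0$ to the domain, which from now on places $x$ and all $\theta_k$ in $\cU(z,s)$. Cut in the formulas
\[
F_k\ \equiv\ \norm{x-\theta_k}\le b_k(s)\qquad(k=0,\dots,m)
\]
one after another:
\begin{itemize}
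\item $F_0$ follows by \rl{dW} from $x\in\cU(z,s)$.
\item $F_{k+1}$ follows by \rl{dI}. The terms $b_{k+1}\pm(x-\theta_{k+1})_j$ vanish initially, and their Lie derivatives are
\[
Lb_k\pm\bigl(p_j(x)-p_j(\theta_k)\bigr)\ \ge\ L\bigl(b_k-\norm{x-\theta_k}\bigr)\ \ge\ 0,
\]
by the choice of $L$ and because $F_k$ is in the domain.
\end{itemize}
Finally, $F_m$ and $0\le s\le h$ give $e\ge\eps^2-n\,b_m(h)^2>0$, and \rl{dW} closes the derivation.\qed
\end{proof}

\begin{example}[Three Cuts]
Take $x'=x^2$, $\X=[1,5/4]$, $T=1/8$, $r=z+z^2t$ and $I=[-1/8,1/8]$. The bounds in \cite[Example~1]{QP26} put the Picard image within $[-3/64,21/256]$ of $r$, so $\eps=11/256$ is a margin. The tube lies in $[-2,2]$, so $L=4$ will do, and $w=1/8$. With $a=z$, the iterates are
\[
\theta_0=z+z^2t,\qquad\theta_1=z+z^2t+z^3t^2+\tfrac13z^4t^3,\qquad\theta_2=\Pic_z\theta_1,
\]
and the formulas $F_0,F_1,F_2$ read
\[
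|x-\theta_0|\le\tfrac18,\qquad|x-\theta_1|\le\tfrac t2,\qquad|x-\theta_2|\le t^2.
\]
Since $t^2\le1/64<\eps$, the derivation ends at $m=2$.
\end{example}

Both one-step theorems of \cite[Theorems~4 and~6]{QP26} follow by first-order reasoning.

\begin{corollary}[Basic and Preconditioned Models]\label{cor:step}
Let $(\X,p,T)$ be a reachability problem. If $(r,I)$ is Picard-valid, then \dL derives
\[
x_0\in\X,\ x=x_0,\ t=0\ \vdash\ \bx{t\le T}x-r(x_0,t)\in I.
\]
If $\T=\cU\circ\cV$ is Picard-valid with domain $B$, then for every $\tau\in\Q$, \dL derives
\[
x\in\X,\ t=\tau\ \vdash\ \bx{t\le\tau+T}x\in\T(B,t-\tau).
\]
\end{corollary}

\begin{proof}
For the first claim, take $\tau=0$ in Theorem~\ref{thm:step} and instantiate both $z$ and $a$ by $x_0$. For the second, the inclusions of Definition~\ref{def:valid} make the arithmetic sequent
\[
x\in\X\ \vdash\ \exists z\,\exists a\,\bigl(z\in\cV(B)\land(z,a)\in C\land x=a\bigr)
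\]
valid. Introduce the witnesses as fresh parameters. Cut in $x\in\cU(z,t-\tau)$ by Theorem~\ref{thm:step} and $z\in\cV(B)$ by \rl{V}, and close with \rl{dW}.\qed
\end{proof}

\subsection{Complete Enclosures}\label{sec:trace}

A run of an integrator consists of several steps, each starting from a set that contains the endpoint enclosure of the previous one.

\begin{definition}[Picard-Valid Trace \cite{QP26}]
A \emph{Taylor model trace} for $(\X,p,T)$ consists of preconditioned Taylor models $\T_0,\dots,\T_N$ and rational times $0=t_0<\dots<t_{N+1}=T$. It is \emph{Picard-valid} if there are definable sets $E_i,B_i$ such that:
\begin{itemize}
\item each $\T_i$ is Picard-valid with domain $B_i$ for $(E_i,p,t_{i+1}-t_i)$;
\item $\X\subseteq E_0$, and $\T_{i-1}(B_{i-1},t_i-t_{i-1})\subseteq E_i$ for $1\le i\le N$.
\end{itemize}
\end{definition}

\begin{theorem}[Completeness for Traces]\label{thm:trace}
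For every Picard-valid Taylor model trace for $(\X,p,T)$, \dL proves
\[
x\in\X\land t=0\ \to\ \bx{t\le T}\bigwedge_{i=0}^N\bigl(t_i\le t\le t_{i+1}\to x\in\T_i(B_i,t-t_i)\bigr).
\]
\end{theorem}

\begin{proof}
Write $S_i$ for $x\in\T_i(B_i,t-t_i)$ and $G_i$ for $\bigwedge_{j\le i}(t_j\le t\le t_{j+1}\to S_j)$. Corollary~\ref{cor:step} derives
\begin{equation}\label{eq:step}
x\in E_i\land t=t_i\ \vdash\ \bx{t\le t_{i+1}}S_i.
\end{equation}
We derive $x\in\X\land t=0\vdash\bx{t\le t_{i+1}}G_i$ by induction on $i$; the case $i=N$ is the theorem. For $i=0$, use $\X\subseteq E_0$ and weaken \eqref{eq:step}. For $i\ge1$, the endpoint inclusion makes the arithmetic sequent
\begin{equation}\label{eq:handoff}
t=t_i,\ G_{i-1}\ \vdash\ x\in E_i\land t=t_i
\end{equation}
valid. Rule \rl{StepExt}, applied to the induction hypothesis, \eqref{eq:handoff} and \eqref{eq:step}, yields
\[
x\in\X\land t=0\ \vdash\ \bx{t\le t_{i+1}}\bigl((t\le t_i\to G_{i-1})\land(t>t_i\to S_i)\bigr).
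\]
This postcondition implies $G_i$. For $t\ne t_i$ that is immediate. For $t=t_i$ it gives $G_{i-1}$, hence $x\in E_i$ by \eqref{eq:handoff}, hence $S_i$ by the validity of \eqref{eq:step} at duration zero. Weakening completes the induction.\qed
\end{proof}

The derivation is computable from the certificate. The iterates come from symbolic integration and $L$ from a box around the tube. If the margin of a step is not supplied, try $\eps=1,\frac12,\frac14,\dots$ until the arithmetic premises of that step, which are decidable, all hold.

\section{Comparison and Consequences}

\subsection{The Earlier Proof}
The one-step argument of \cite[Theorem~4 and Appendix~A.1]{QP26} uses the functions $M_j(z,s)=\max\{p_j(y)\mid y\in\cU(z,s)\}$ and the corresponding minima. It rests on three facts:
\begin{enumerate}
\item These extrema are continuous in $(z,s)$.
\item The supremum of $\int_0^s p_j(f(u))\,du$ over continuous curves $f$ in the tube equals $\int_0^sM_j(z,u)\,du$, and likewise for minima.
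\item By the multivariate Weierstrass theorem, the extrema have rational polynomial bounds tight enough to preserve part of the margin.
\end{enumerate}
The second fact is what connects the hypothesis to the extrema. It is true, and is stated there in one sentence, but proving it takes a further approximation argument because maximizers can jump.

\begin{example}[Jumping Maximizers]
Let $p=(1,x_1^2)$, $\X=\{(-1,0)\}$, $T=2$, $r=(s-1,0)$ and $I=[-1,1]\times[-5,5]$. Then $M_2=(1+|s-1|)^2$ has integral $14/3$, so the model is Picard-valid with margin $1/3$. The maximum is attained only at $x_1=s-2$ when $s<1$, and only at $x_1=s$ when $s>1$. Thus $M_2$ is not a polynomial, and no continuous curve attains its integral.
\end{example}

Theorem~\ref{thm:step} replaces all three facts by the induction \eqref{eq:inside}, which applies the hypothesis exactly as it is stated. It also needs \rl{Enc} for one inequality only, where the earlier proof applies it to the $2n$ faces of a box.

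The gain is in the mathematical argument, and no claim is made about faster proof checking. The derivation proves $m$ error bounds by \rl{dI} where the earlier one proves one, and the degree of $\theta_k$ can grow exponentially in $k$. On the other hand, $m$ is explicit. Since $k!\ge(k/3)^k$, every integer $m\ge6Lh$ with $2^m>\sqrt n\,w/\eps$ suffices.

\subsection{Further Consequences}
The proof of Theorem~\ref{thm:step} uses the margin only to obtain \eqref{eq:inside}, so it applies whenever \eqref{eq:inside} holds for another reason. Two cases are recorded below and proved in Appendix~\ref{app:proofs}. Neither is needed for Theorem~\ref{thm:trace}. The second is a theorem of Platzer and Qian \cite{PQ25}.

\begin{corollary}[Zero Margin and Open Safety]\label{cor:more}
\begin{enumerate}
\item If $(r,I)$ has margin $0$ on $(C,h)$, then the conclusion of Theorem~\ref{thm:step} holds for $\cU=(r,I+[-\delta,\delta]^n)$, for every $\delta\in\Q^+$.
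\item If the flow of a reachability problem $(\X,p,T)$ exists on $\X\times[0,T]$ and stays in an open definable set $O$, then \dL derives $x\in\X,\ t=0\vdash\bx{t\le T}x\in O$.
\end{enumerate}
\end{corollary}

\section{Related Works}

\noindent\emph{Deductive Verification of ODEs:} The closest work is \cite{QP26}. The completeness statements, the idea of using \rl{Enc} to assume the enclosure while proving it, the parametric treatment of preconditioning, and the concatenation by \rl{StepExt} all come from there. What is new here is the one-step argument.

Picard iterates already serve as approximants in \dL in \cite{PQ25}. Their accuracy is certified there by an invariant with an auxiliary exponential variable. That invariant is validated semantically and then made provable by the completeness theorem for semialgebraic invariants \cite{PT20}. Approaching Theorem~\ref{thm:trace} through the open safety theorem of \cite{PQ25} would import this machinery, together with a separate semantic proof of the enclosure. Later completeness results cover robust safety \cite{PQ26} and the linear fragment of \dL \cite{QP26lin}. Accumulating invariants through repeated cuts is the technique of differential saturation \cite{PC08}.

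\smallskip
\noindent\emph{Picard Iteration and Validated Integration:} The bound $w(Ls)^k/k!$ is the classical estimate for successive approximations behind the Picard--Lindel\"of theorem \cite{Walter}; see \cite{YK26} for a formalization of that theorem in Lean. The self-mapping test for Taylor models is described in \cite{MB09,NJN07} and is usually justified by Schauder's theorem, which is not used here. That further Picard iterates of a validated model remain enclosures is also known in rigorous numerics \cite{Ariadne}. This paper applies the iteration to one exact polynomial curve, which lets the classical estimate run inside the proof calculus.

\section{Conclusion and Future Works}

Completeness of \dL for Picard-valid Taylor model traces follows from the factorial estimate for Picard iteration, carried out as a chain of differential invariants. It remains to be seen whether a variant with truncated iterates can keep the degrees small enough for practical proof checking.

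\section*{AI Usage Disclosure}
This manuscript, including its proofs, was written by an AI system. The derivations have not been run through a theorem prover.

\appendix
\section{Proofs of the Further Consequences}\label{app:proofs}

\subsection{Zero Margin}
\begin{proof}[Corollary~\ref{cor:more}, part 1]
Enlarging $I$ preserves its midpoint, and hence the iterates $\theta_k$. By induction they lie in $r+I$. So \eqref{eq:inside} holds for the enlarged model with $\eps=\delta$, and the proof of Theorem~\ref{thm:step} applies to that model.\qed
\end{proof}

\subsection{Open Safety}
\begin{proof}[Corollary~\ref{cor:more}, part 2]
The flow $\varphi(z,s)$ is continuous, so its image is compact. Choose $\eps\in\Q^+$ such that the closed $4\eps$-neighborhood $K$ of the image lies in $O$, and let $\lambda$ be a Lipschitz constant of $p$ on $K$. By the Weierstrass theorem there is a polynomial vector $r$ over $\Q$ with $\norm{r-\varphi}\le\delta$ on $\X\times[0,T]$, where $\delta=\eps\exp(-\lambda T)$.

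Take $\cU=(r,[-3\eps,3\eps]^n)$, $h=T$ and $C=\{(z,z)\mid z\in\X\}$. Since $\varphi=\Pic_z\varphi$, induction gives
\[
\norm{\theta_k-\varphi}\le\delta\,\frac{(\lambda s)^k}{k!}\le\eps,
\]
where the last inequality keeps $\theta_k$ in $K$ for the next step. Hence $\norm{\theta_k-r}\le2\eps$, which is \eqref{eq:inside}. The proof of Theorem~\ref{thm:step}, with fresh parameters $z=a$ naming the initial state, derives the postcondition $x\in\cU(z,t)$. After cutting in $z\in\X$ and $t\ge0$, it weakens to $x\in O$, because $\cU(z,t)\subseteq K$.\qed
\end{proof}

\end{document}
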